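\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E_q}
\newcommand{\X}{\mathcal X_q}
\newcommand{\D}{\mathcal D_q(\phi)}
\newcommand{\M}{\mathcal M_q(\phi)}
\newcommand{\B}{\mathcal B_q(\alpha,\beta)}
\newcommand{\T}{\mathcal T}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\supp}{supp}

\title[Low-lying zeros of cusp forms on $\Gamma_1(q)$]
{Low-lying zeros of cusp forms on $\Gamma_1(q)$:\\
extended support without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

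\begin{document}

\begin{abstract}
We consider the $1$-level density of $L$-functions of newforms of fixed
weight, large level $q$ and varying primitive nebentypus. For cusp forms on
$\Gamma_1(q)$, the unitary Katz--Sarnak prediction was known under GRH for
test functions $\phi$ with $\supp(\widehat\phi)\subset(-\frac83,\frac83)$, by
work of Paul. We prove it unconditionally for
$\supp(\widehat\phi)\subset(-3,3)$, with a power-saving error term and with no
average over the level. For odd weight and almost all prime levels we reach
$(-\frac{16}5,\frac{16}5)$ unconditionally, and $(-\frac{10}3,\frac{10}3)$
under the Riemann Hypothesis for Dirichlet $L$-functions alone. The main
ingredients are bilinear estimates for the remainder in the Petersson formula.
It follows that under GRH at least two thirds of the central values, counted
with harmonic weights, are non-zero.
\end{abstract}

\maketitle

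\section{Introduction}

The density conjecture of Katz and Sarnak \cite{KS} describes the zeros near
the central point in a family of $L$-functions in terms of a classical compact
group. Results towards it require the Fourier transform of the test function
to be supported in a bounded interval, and the longest intervals are usually
obtained under the Generalized Riemann Hypothesis (GRH). For newforms of prime
level and trivial nebentypus, Iwaniec, Luo and Sarnak \cite{ILS} reached
$(-2,2)$ under GRH, while the unconditional results \cite{ILS,DFS,C+} stay
strictly inside this interval. With an average over the level one can go
further under GRH \cite{BCL,CLM}. Without GRH, Drappeau, Pratt and
Radziwi\l\l\ \cite{DPR} passed the endpoint $2$ by $\frac{50}{1093}$ for
Dirichlet $L$-functions, again after an average over the modulus.

The subject of this paper is the family of cusp forms on $\Gamma_1(q)$, whose
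orthogonality properties were first analysed by Iwaniec and Li \cite{IL}. It
has about $q^2$ members of conductor $q$, and its symmetry type is unitary.
Assuming GRH, Paul \cite{P} recently verified the density conjecture in this
family for support in $(-\frac83,\frac83)$. We have two aims: to dispense with
GRH, and to enlarge the support.

To state the results, fix $k\geq2$ and let $q\not\equiv2\bmod4$ be large, so
that primitive characters modulo $q$ exist. Let $\X$ be the set of primitive
$\chi\bmod q$ with $\chi(-1)=(-1)^k$. For $\chi\in\X$, the space
$S_k(\Gamma_0(q),\chi)$ has an orthogonal basis $B_k(\chi)$ of newforms
\[
f(z)=\sum_{n\geq1}\lambda_f(n)n^{\frac{k-1}2}e(nz),\qquad\lambda_f(1)=1,
\]
and we put $L(s,f)=\sum_n\lambda_f(n)n^{-s}$. If $q$ is prime and $k$ is odd,
these forms span all of $S_k(\Gamma_1(q))$. We average with the usual harmonic
weights:
\[
\E[A_f]:=\frac1{|\X|}\sum_{\chi\in\X}\sum_{f\in B_k(\chi)}\omega_fA_f,\qquad
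\omega_f:=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}
\Big(\int_{\Gamma_0(q)\backslash\mathbb H}|f(z)|^2y^{k-2}dxdy\Big)^{-1}.
\]
By \eqref{crude} below, the total weight is
$\Omega_q:=\E[1]=1+O(q^{-1+\eps})$.

Throughout, $\phi$ is an even Schwartz function whose Fourier transform
$\widehat\phi(\xi)=\int_\R\phi(x)e(-\xi x)dx$ has compact support, so that
$\phi$ is entire. The $1$-level density is
\[
\D:=\frac1{\Omega_q}\E\Big[\sum_{\gamma_f}
\phi\Big(\gamma_f\frac{\log q}{2\pi}\Big)\Big],
\]
where $\frac12+i\gamma_f$ runs over the non-trivial zeros of $L(s,f)$ and
$\gamma_f$ need not be real. The Katz--Sarnak prediction is that
$\D\to\widehat\phi(0)$. We compare $\D$ with
\[
\M:=\frac1{\log q}\int_\R\Big(\log\frac q{4\pi^2}
+2\Re\frac{\Gamma'}\Gamma\Big(\frac k2+\frac{2\pi ix}{\log q}\Big)\Big)
\phi(x)dx=\widehat\phi(0)+O\Big(\frac1{\log q}\Big).
\]

\begin{theorem}\label{main}
Let $k\geq2$, and suppose that $\supp(\widehat\phi)\subset[-\sigma,\sigma]$
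with $1\leq\sigma<3$. For all large $q\not\equiv2\bmod4$ we have,
unconditionally,
\[
\D=\M+O_{k,\phi,\sigma,\eps}\big(q^{-\frac{3-\sigma}4+\eps}\big).
\]
In particular, the Katz--Sarnak prediction holds whenever
$\supp(\widehat\phi)\subset(-3,3)$.
\end{theorem}

We know of no earlier unconditional result beyond $(-2,2)$ for a family of
automorphic $L$-functions of a single conductor. The proof rests on an
estimate for the remainder
\[
\Delta_q(n):=\E[\lambda_f(n)]-\delta(n,1)
\]
in the Petersson formula. For bounded sequences supported on $m\asymp M$ and
$n\asymp N$, with $MN\leq q^4$, we show in Proposition \ref{bilinear} that
\begin{equation}\label{key}
\B:=\sum_{m,n}\frac{\alpha_m\beta_n}{\sqrt{mn}}\Delta_q(mn)
\ll q^\eps\Big(\frac{\sqrt{M+N}}q+\frac{\sqrt{MN}}{q^{3/2}}\Big).
\end{equation}
The point is that $\lambda_f(n)=\chi(n)\overline{\lambda_f(n)}$ for $(n,q)=1$.
Once the Kloosterman sums are opened, the average over $\chi$ therefore
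confines $n$ to a residue class determined by the variable of summation. The
large sieve then treats $\beta$ as a sequence of length $N/q$. No information
on zeros of $L$-functions is used.

The second term in \eqref{key} limits this argument to $\sigma<3$. If a sparse
set of levels is discarded, we can pass this limit.

\begin{theorem}\label{almost all}
Let $k\geq3$ be odd, and suppose that
$\supp(\widehat\phi)\subset(-\frac{16}5,\frac{16}5)$. Then there exists
$\delta=\delta(\phi)>0$ such that, unconditionally,
\[
\sum_{\substack{Q\leq q\leq2Q\\ q\text{ prime}}}|\D-\M|\ll_{k,\phi}Q^{1-\delta}.
\]
Under the Riemann Hypothesis for Dirichlet $L$-functions, the same holds for
$\supp(\widehat\phi)\subset(-\frac{10}3,\frac{10}3)$.
\end{theorem}

Let $\mathcal P_q:=\Omega_q^{-1}\E[\mathbf 1_{L(1/2,f)\neq0}]$ be the weighted
proportion of non-zero central values.

\begin{corollary}\label{nonvanishing}
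Assume the Riemann Hypothesis for the functions $L(s,f)$, and let $\eps>0$.
Then $\mathcal P_q\geq\frac23-\eps$ for all large $q\not\equiv2\bmod4$. If in
addition $k$ is odd and the Riemann Hypothesis holds for Dirichlet
$L$-functions, then $\mathcal P_q\geq\frac7{10}-\eps$ for all but
$O(Q^{1-\delta})$ primes $q\leq Q$, where $\delta=\delta(\eps)>0$.
\end{corollary}

\begin{remark}
$ $
\begin{enumerate}
\item The proportion obtained in \cite{P} under GRH is $\frac58$.
Unconditionally, for prime level and odd weight $k\geq5$, mollifiers give
$\frac13$ by work of Djankovi\'c \cite{Dj} and $\frac12$ by work of Zhou
\cite{Z}.
\item The family in \cite{BCL} has the same size relative to its conductor as
ours, and there $(-4,4)$ is reached under GRH. We do not obtain this range,
and we do not pass $3$ for every level.
\end{enumerate}
\end{remark}

Sections \ref{s explicit} and \ref{s petersson} reduce the problem to a sum of
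$\Delta_q(n)$ over prime powers and establish \eqref{key}. In Section
\ref{s individual} we prove Theorem \ref{main}, decomposing the primes by
Heath-Brown's identity as in \cite{DPR,C+}. Section \ref{s average} contains
the three further estimates needed for Theorem \ref{almost all}, and Section
\ref{s end} completes the proofs.

We write $c\sim C$ for $C\leq c<2C$, $\|\cdot\|$ for the $\ell^2$-norm, and
$\sum^*$ for a sum over reduced residues. The constants in $\asymp$ are
absolute. Other implied constants may depend on $k$, $\phi$, $\sigma$ and the
small number $\eps>0$, which may change from line to line.

\section{Explicit formula}\label{s explicit}

Let $f\in B_k(\chi)$. The function
$(\sqrt q/2\pi)^s\Gamma(s+\frac{k-1}2)L(s,f)$ is entire. Up to a constant of
modulus $1$, it equals the corresponding function for the dual form $\bar f$
at $1-s$. We have Deligne's bound $|\lambda_f(n)|\leq\tau(n)$ and the Hecke
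relations
\begin{equation}\label{hecke}
\lambda_f(mn)=\sum_{\ell\mid(m,n)}\mu(\ell)\chi(\ell)
\lambda_f\Big(\frac m\ell\Big)\lambda_f\Big(\frac n\ell\Big),\qquad
\lambda_f(n)=\chi(n)\overline{\lambda_f(n)}\quad\text{if }(n,q)=1;
\end{equation}
see \cite[Chapter 14]{IK}. The coefficients of $-L'/L(s,f)$ are supported on
prime powers, and
\begin{equation}\label{Lambda f}
\Lambda_f(p^\nu)=\big(\lambda_f(p^\nu)-\chi(p)\lambda_f(p^{\nu-2})\big)\log p,
\qquad\lambda_f(p^{-1}):=0.
\end{equation}

\begin{lemma}\label{explicit}
We have
\[
\D=\M-\frac2{\Omega_q\log q}\sum_{n\geq1}\frac{\E[\Lambda_f(n)]}{\sqrt n}
\widehat\phi\Big(\frac{\log n}{\log q}\Big).
\]
\end{lemma}

\begin{proof}
The explicit formula \cite[Theorem 5.12]{IK} gives
\[
\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log q}{2\pi}\Big)
=\M-\frac1{\log q}\sum_{n\geq1}
\frac{\Lambda_f(n)+\overline{\Lambda_f(n)}}{\sqrt n}
\widehat\phi\Big(\frac{\log n}{\log q}\Big).
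\]
Now average, noting that $f\mapsto\bar f$ permutes the family and preserves
the weights.
\end{proof}

\section{The Petersson formula and a bilinear estimate}\label{s petersson}

For $q\mid s$, put
\[
S_\chi(m,n;s):=\sums_{a\bmod s}\overline\chi(a)e\Big(\frac{am+\bar an}s\Big).
\]
The Petersson formula \cite[Proposition 14.5]{IK} states that for $m,n\geq1$,
\begin{equation}\label{petersson}
\sum_{f\in B_k(\chi)}\omega_f\lambda_f(m)\overline{\lambda_f(n)}
=\delta(m,n)+2\pi i^{-k}\sum_{c\geq1}\frac{S_\chi(m,n;qc)}{qc}
J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{qc}\Big).
\end{equation}
By \cite[Theorem 9.2]{KL} we have
$|S_\chi(m,n;s)|\leq\tau(s)(m,n,s)^{1/2}(qs)^{1/2}$. Since $J_{k-1}(x)\ll x$,
for any $C\geq1$ this gives
\begin{equation}\label{crude}
\sum_{c\geq C}\Big|\frac{S_\chi(m,n;qc)}{qc}
J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{qc}\Big)\Big|
\ll\frac{(m,n)^{1/2}(mn)^{1/2}}{q^{1-\eps}C^{1/3}}.
\end{equation}
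For $(b,q)=1$, M\"obius inversion shows that
\begin{equation}\label{characters}
\sum_{\chi\in\X}\chi(b)=\frac12\sum_\pm(\pm1)^k
\sum_{\substack{dh=q\\ b\equiv\pm1\bmod d}}\mu(h)\varphi(d).
\end{equation}
Taking $b=1$, we find that $|\X|\gg q^{1-\eps}$.

We need two further standard tools.

\begin{lemma}\label{large sieve}
Let $g\geq1$ be an integer, and let $\xi$ be supported on an interval of
length $N$. Then
\[
\sum_{\substack{s\leq S\\ g\mid s}}\ \sums_{a\bmod s}
\Big|\sum_n\xi_ne\Big(\frac{an}s\Big)\Big|^2
\ll\Big(N+\frac{S^2}g\Big)\|\xi\|^2.
\]
\end{lemma}

\begin{proof}
The fractions are $g/S^2$-spaced modulo $1$. Apply \cite[Theorem 7.7]{IK}.
\end{proof}

\begin{lemma}\label{bessel}
Fix a compact set $I\subset\R_{>0}$. For each $X>0$ there is a function
$\rho_X$ such that $J_{k-1}(4\pi X\sqrt y)=\int_\R\rho_X(u)y^{iu}du$ for
$y\in I$, and
\[
\int_\R|\rho_X(u)|(1+|u|)^\theta du\ll(1+X)^\theta\min(1,X^{k-1})
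\qquad(0\leq\theta\leq1).
\]
\end{lemma}

\begin{proof}
Fix $V\in C_c^\infty(\R)$ equal to $1$ on $\log I$, and define $\rho_X$ by
\[
g(v):=V(v)J_{k-1}(4\pi Xe^{v/2})=\int_\R\rho_X(u)e^{iuv}du.
\]
Put $Y=1+X$. The power series of $J_{k-1}$, and the bound
$J_{k-1}^{(j)}(x)\ll x^{-1/2}$ for $x\gg1$, show that
$g^{(j)}\ll Y^{j-1/2}\min(1,X^{k-1})$ for $j\leq2$. By Cauchy--Schwarz and
Plancherel,
\[
\int_\R|\rho_X(u)|\Big(1+\frac{|u|}Y\Big)du
\ll Y^{1/2}\big(\|g\|_{L^2}+Y^{-2}\|g''\|_{L^2}\big)\ll\min(1,X^{k-1}).
\]
It remains to note that $(1+|u|)^\theta\leq Y^\theta(1+|u|/Y)$.
\end{proof}

The next lemma is the heart of the proof of Theorem \ref{main}. Opening the
Kloosterman sums and applying the additive large sieve to each variable is the
method of Deshouillers and Iwaniec \cite{DI}. The additional saving comes from
the factor $\chi(n)$.

\begin{lemma}\label{off diagonal}
Let $(\ell,q)=1$, $N\leq M$ and $MN\leq q^4$. Let $\xi$ be supported on
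$m\asymp M$, and let $\zeta$ be supported on $n\asymp N$ with $(n,q)=1$. Then
\[
\frac1{|\X|}\sum_{\chi\in\X}\sum_{m,n}\xi_m\zeta_n\chi(\ell n)
\sum_{c\geq1}\frac{S_\chi(m,n;qc)}{qc}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{qc}\Big)
\ll q^\eps\Big(\frac{\sqrt M}q+\frac{\sqrt{MN}}{q^{3/2}}\Big)\|\xi\|\|\zeta\|.
\]
\end{lemma}

\begin{proof}
The terms $c\geq q^{100}$ are negligible by \eqref{crude}, so it suffices to
treat one range $c\sim C$ with $C\geq1$. We apply Lemma \ref{bessel} with
$X=\sqrt{MN}/(qC)$. This multiplies $\xi_m$ and $\zeta_n$ by $m^{iu}$ and
$n^{iu}$, which we suppress from the notation, and the integral over $u$
contributes $O(\min(1,X))$.

Next we open the Kloosterman sum and apply \eqref{characters} with
$b=\ell n\bar a$. Since $\varphi(d)/|\X|\ll q^\eps/h$, it is enough to bound,
for each factorization $q=dh$ and each sign,
\begin{equation}\label{opened}
\frac{\min(1,X)}{qCh}\sum_{c\sim C}\ \sums_{a\bmod qc}
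\Big|\sum_m\xi_me\Big(\frac{am}{qc}\Big)\Big|
\Big|\sum_{n\equiv\pm a\bar\ell\bmod d}\zeta_ne\Big(\frac{\bar an}{qc}\Big)\Big|
\leq\frac{\min(1,X)}{qCh}(S_1S_2)^{1/2}.
\end{equation}
Here $S_1$ and $S_2$ are the sums over $c$ and $a$ of the squares of the two
factors. Lemma \ref{large sieve} with $g=q$ gives $S_1\ll(M+qC^2)\|\xi\|^2$.

In $S_2$, let $0\leq b<d$ represent $\pm a\bar\ell\bmod d$, and write
$n=b+dj$. The second factor in \eqref{opened} becomes
$|\sum_j\zeta_{b+dj}e(xj/(hc))|$, where $x\equiv\bar a\bmod hc$. The pair
$(b,x)$ determines $a$ modulo $\operatorname{lcm}(d,hc)$, and so it arises
from at most $g:=(d,hc)$ residues $a\bmod dhc$. We sort by $g$, which is at
most $2hC$, and apply Lemma \ref{large sieve} for each $b$:
\begin{align*}
S_2&\leq\sum_{\substack{g\mid d\\ g\leq2hC}}g\sum_{0\leq b<d}
\sum_{\substack{s\leq2hC\\ g\mid s}}\ \sums_{x\bmod s}
\Big|\sum_j\zeta_{b+dj}e\Big(\frac{xj}s\Big)\Big|^2\\
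&\ll\sum_{\substack{g\mid d\\ g\leq2hC}}\Big(\frac{gN}d+h^2C^2\Big)\|\zeta\|^2
\ll q^\eps h^2\Big(\frac{CN}q+C^2\Big)\|\zeta\|^2.
\end{align*}
Hence \eqref{opened} is
\[
\ll q^\eps\min(1,X)\Big(\frac{\sqrt M}q+\frac{\sqrt{MN}}{q^{3/2}C^{1/2}}
+\frac C{q^{1/2}}+\frac{\sqrt{CN}}q\Big)\|\xi\|\|\zeta\|.
\]
We bound $\min(1,X)$ by $1$ in the first two terms, by $X$ in the third, and
by $X^{1/2}$ in the fourth. As $N\leq M$, each of the last three terms is then
at most $\sqrt{MN}q^{-3/2}$.
\end{proof}

From now on, $\alpha$ and $\beta$ denote sequences with
$\alpha_m,\beta_n\ll1$, supported on $m\asymp M$ and $n\asymp N$, where
$M,N\geq1$ and $MN\leq q^4$. We call $\beta$ \emph{smooth with parameter
$t\in\R$} if $\beta_n=w(n/N)n^{it}$, where $w$ is supported in $[\frac12,2]$
and $w^{(j)}\ll_j1$ for all $j\geq0$.

\begin{proposition}\label{bilinear}
The estimate \eqref{key} holds. Moreover, let $\eta>0$. If $\beta$ is smooth
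with parameter $t$ and $N\geq Mq^{1+\eta}$, then
\begin{equation}\label{long}
\B\ll_\eta q^{-1}(1+|t|)^{O_\eta(1)}.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{key} we may assume by symmetry that $N\leq M$. Write $n=n_0n_1$
with $n_0\mid q^\infty$ and $(n_1,q)=1$. By \eqref{hecke},
\[
\lambda_f(mn)=\chi(n_1)\sum_{\ell\mid(m,n_1)}\mu(\ell)
\lambda_f\Big(\frac{mn_0}\ell\Big)\overline{\lambda_f\Big(\frac{n_1}\ell\Big)}.
\]
We apply \eqref{petersson}. A diagonal term occurs only if $n_0=1$ and
$m=n_1$, and then the sum over $\ell$ vanishes unless $m=1$. So the diagonal
terms add up to exactly $\delta(mn,1)$.

For fixed $n_0$ and $\ell$, the off-diagonal terms form a sum as in Lemma
\ref{off diagonal}. Its lengths are $Mn_0/\ell$ and $N/(n_0\ell)$, and its
coefficients satisfy $\|\xi\|^2\ll1/\ell$ and $\|\zeta\|^2\ll1/(n_0\ell)$.
Therefore
\[
\B\ll q^\eps\sum_{\substack{n_0\mid q^\infty\\ n_0\ll N}}\sum_{\ell\geq1}
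\frac1{\ell\sqrt{n_0}}\Big(\frac{\sqrt{Mn_0/\ell}}q
+\frac{\sqrt{MN}}{\ell q^{3/2}}\Big).
\]
There are $O(q^\eps)$ values of $n_0$, and \eqref{key} follows.

For \eqref{long}, the first relation in \eqref{hecke} reduces the sum over $n$
to the sums
\[
\sum_n\frac{\lambda_f(n)}{n^{1/2-it}}w\Big(\frac{\ell n}N\Big)
=\frac1{2\pi i}\int_{(1)}L(\tfrac12-it+s,f)\widetilde w(s)
\Big(\frac N\ell\Big)^sds\qquad(\ell\mid m),
\]
where $\widetilde w$ is the Mellin transform. We move the contour to
$\Re(s)=-A$ with $A\geq1$. By the functional equation, the integral is
$\ll_A(q(1+|t|)^2\ell/N)^A\ll_Aq^{-\eta A}(1+|t|)^{2A}$. Summing trivially
over $m$, $\ell$ and $f$, and taking $A$ large in terms of $\eta$, we obtain
\eqref{long}.
\end{proof}

We close this section by removing the second term of \eqref{Lambda f} from the
explicit formula.

\begin{lemma}\label{prime sum}
We have
\[
\D=\M-\frac2{\Omega_q\log q}\sum_{n\geq1}\frac{\Lambda(n)\Delta_q(n)}{\sqrt n}
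\widehat\phi\Big(\frac{\log n}{\log q}\Big)+O(q^{-1+\eps}).
\]
\end{lemma}

\begin{proof}
Let $\supp(\widehat\phi)\subset[-\sigma,\sigma]$. For $\nu\geq2$, equations
\eqref{petersson}, \eqref{crude} and \eqref{characters} give
\[
\frac{\E[\chi(p)\lambda_f(p^{\nu-2})]}{p^{\nu/2}}
\ll\frac{q^{-1+\eps}}p\sum_{\substack{d\mid q\\ p\equiv\pm1\bmod d}}d,
\]
where the term $d=1$ accounts for the off-diagonal part. The sum of $1/n$ over
$2\leq n\leq q^\sigma$ with $n\equiv\pm1\bmod d$ is $O((\log q)/d)$. These
terms therefore contribute $O(q^{-1+\eps})$ in Lemma \ref{explicit}.
\end{proof}

\section{$1$-level density: Individual levels}\label{s individual}

We decompose the sum in Lemma \ref{prime sum} uniformly for $Q\leq q\leq2Q$.
Suppose that $\supp(\widehat\phi)\subset[-\sigma,\sigma]$ with
$\sigma<\frac{16}5$, and put $z=(2Q)^{4/5}$. For $n\leq z^4$, Heath-Brown's
identity (\cite{HB}, \cite[Proposition 13.3]{IK}) reads
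\[
\Lambda(n)=\sum_{j=1}^4(-1)^{j-1}\binom4j
\sum_{\substack{n_1\cdots n_{2j}=n\\ n_1,\dots,n_j\leq z}}
\mu(n_1)\cdots\mu(n_j)\log n_{2j}.
\]
Fix a smooth $W$ supported in $[\frac12,2]$ with $\sum_{i\geq0}W(x/2^i)=1$ for
$x\geq1$, and use it to localize each variable. By a \emph{box} we mean a
choice of $r\leq8$, of functions $a_1,\dots,a_r\in\{1,\log,\mu\mathbf
1_{[1,z]}\}$, and of powers of two $N_1,\dots,N_r\geq1$, subject to
\[
P:=N_1\cdots N_r\leq2^8(2Q)^\sigma,\qquad
N_i\leq2z\quad\text{if }a_i=\mu\mathbf 1_{[1,z]}.
\]
The other choices contribute nothing. There are $O((\log Q)^8)$ boxes, and to
each we attach
\[
\Sigma_q(t):=\sum_{n_1,\dots,n_r}\Delta_q(n_1\cdots n_r)
\prod_{j=1}^r\frac{a_j(n_j)W(n_j/N_j)}{n_j^{1/2-it}}.
\]
Since $\widehat\phi(\frac{\log n}{\log q})
=\frac{\log q}{2\pi}\int_\R\phi(\frac{t\log q}{2\pi})n^{it}dt$, Lemma
\ref{prime sum} implies that for every $A\geq2$,
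\begin{equation}\label{boxes}
\D-\M\ll_AQ^{-1+\eps}+\sum_{\text{boxes}}\int_\R|\Sigma_q(t)|
\frac{dt}{(1+|t|)^A}.
\end{equation}

Let $N$ be any subproduct of $N_1\cdots N_r$, and let $M=P/N$. Grouping the
variables accordingly expresses $\Sigma_q(t)$ as $Q^\eps\B$, with sequences
$\alpha,\beta$ that do not depend on $q$. If $N$ is a single $N_i$ exceeding
$2z$, then $\beta$ is smooth with parameter $t$.

\begin{lemma}\label{small boxes}
Let $1\leq\kappa<3$. For any box with $P\ll Q^\kappa$, we have
\[
\Sigma_q(t)\ll_\kappa q^{-\frac{3-\kappa}4+\eps}(1+|t|)^{O_\eps(1)}.
\]
\end{lemma}

\begin{proof}
Put $Y=q^{\frac{1+\kappa}2+\eps}$, so that $Y>2z$. If some $N_i$ exceeds $Y$,
we take $N=N_i$. Then $N/M\geq Y^2/P\geq q^{1+\eps}$ for large $q$, and
\eqref{long} applies.

Otherwise, we claim that we can arrange $M,N\leq Y$. This is clear if
$P\leq Y$, and also if some $N_i\geq P/Y$. In the remaining case, we multiply
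the $N_i$ together one at a time until the product $N$ first reaches $P/Y$.
Then $N<(P/Y)^2\leq Y$, because $2\kappa<\frac32(1+\kappa)$. Now \eqref{key}
gives
\[
\Sigma_q(t)\ll q^\eps\big(Y^{1/2}q^{-1}+q^{\frac{\kappa-3}2}\big)
\ll q^{-\frac{3-\kappa}4+2\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Q=q$, and insert Lemma \ref{small boxes} with $\kappa=\sigma$ into
\eqref{boxes}.
\end{proof}

\section{Averaging over the level: Sums of Kloosterman sums}\label{s average}

In this section $k\geq3$ is odd and $q$ runs over the primes in $[Q,2Q]$. Then
$\X$ consists of all odd characters modulo $q$, and \eqref{petersson} gives
\begin{equation}\label{Delta K}
\Delta_q(n)=2\pi i^{-k}\sum_{c\geq1}\frac{K(n;q,c)-\overline{K(n;q,c)}}{qc}
J_{k-1}\Big(\frac{4\pi\sqrt n}{qc}\Big),
\end{equation}
where
\[
K(n;q,c):=\sums_{\substack{a\bmod qc\\ a\equiv1\bmod q}}
e\Big(\frac{an+\bar a}{qc}\Big).
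\]
Let $Q^2\leq P\leq Q^4$. For $C\geq1$ and a sequence $b$ which is supported on
$n\asymp P$ and independent of $q$, we define
\[
\T(b;C):=\frac1{Q^2C}\sum_q\sum_{c\sim C}
\Big|\sum_n\frac{b_n}{\sqrt n}K(n;q,c)\Big|.
\]
The Bessel function in \eqref{Delta K} passes from oscillation to decay when
$c$ is near $C_0:=\sqrt P/Q$. The first lemma says that our bounds for $\T$
need only be evaluated there.

\begin{lemma}\label{transition}
Suppose that for all $C\geq1$ and $u\in\R$, the sequence $b'=(b_nn^{iu})$ and
its complex conjugate both satisfy
\[
\T(b';C)\ll\sum_jA_jC^{\nu_j}(1+|u|)^{\theta_j},
\]
where the sum is finite, $0\leq\theta_j\leq\min(1,\nu_j)$ and
$\nu_j\leq\frac74$. Then
\[
\frac1Q\sum_q\Big|\sum_n\frac{b_n\Delta_q(n)}{\sqrt n}\Big|
\ll(\log Q)\sum_jA_jC_0^{\nu_j}.
\]
\end{lemma}

\begin{proof}
We split \eqref{Delta K} into dyadic ranges $c\sim C$ and apply Lemma
\ref{bessel} with $X=C_0/C$. Since $k\geq3$, the $j$-th term contributes
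$\ll A_jC^{\nu_j}(1+X)^{\theta_j}\min(1,X^2)$. This is
$\ll A_jC_0^{\nu_j}\min(1,X^{1/4})$, and we sum over $C$.
\end{proof}

We first treat bilinear forms with one short variable, by counting close pairs
of fractions in the manner of the double large sieve \cite{BI}.

\begin{lemma}[A short variable]\label{type II}
Let $\alpha,\beta$ be independent of $q$, with $MN=P$ and $N\leq Q^{4/5}$.
Then
\[
\T(\alpha*\beta;C)\ll(QC)^\eps\Big(\frac{M^{1/2}}{Q^{3/2}}
+\frac{CN^{1/2}}Q+\frac{C^{1/2}}{Q^{1/2}}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $n<Q$ on the support of $\beta$. We replace the absolute
values by coefficients $\gamma_{q,c}$ of modulus $1$, and sort the terms by
$\ell=(n,c)$. Write $n=\ell n'$ and $c=\ell c'$, so that $(n',qc')=1$.
Collecting the residues $a$ according to $x\equiv an'\bmod qc'$, we get
\[
K(mn;q,c)=\sums_{\substack{x\bmod qc'\\ x\equiv n'\bmod q}}\eta(x)
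e\Big(\frac{mx}{qc'}\Big),\qquad
\eta(x):=\sums_{\substack{y\bmod qc\\ y\equiv n'\bar x\bmod qc'}}
e\Big(\frac y{qc}\Big).
\]
We have $|\eta(x)|\leq1$. Indeed, $\eta(x)$ factors over the prime powers
$p^\nu\parallel qc$. The local factor is a root of unity if $p^\nu\mid qc'$,
it is $\mu(p^\nu)$ if $p\nmid qc'$, and it is zero otherwise.

Thus the terms with a given $\ell$ contribute to $Q^2C\,\T(\alpha*\beta;C)$ an
amount
\[
S_\ell=\sum_m\frac{\alpha_m}{\sqrt m}\sum_{(q,c',n',x)}\xi(q,c',n',x)
e\Big(\frac{mx}{qc'}\Big),\qquad\xi\ll N^{-1/2}.
\]
Here $c'\sim C':=C/\ell$ and $n'\asymp N':=N/\ell$, and we may assume that
$C',N'\gg1$. We apply Cauchy--Schwarz in $m$, and majorize the range of $m$ by
a non-negative function whose Fourier transform is supported in
$[-\frac1M,\frac1M]$. Poisson summation gives $|S_\ell|^2\ll M\mathcal N/N$,
where $\mathcal N$ counts the pairs of quadruples $(q_i,c_i,n_i,x_i)$,
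$i=1,2$, whose fractions $x_i/(q_ic_i)$ are within $1/M$ of each other modulo
$1$. For such a pair there is an integer $h$ with
\begin{equation}\label{close}
x_1q_2c_2-x_2q_1c_1\equiv h\bmod q_1q_2c_1c_2,\qquad
|h|\leq H:=16Q^2C'^2/M.
\end{equation}
We claim that
\begin{equation}\label{count}
\mathcal N\ll(QC)^\eps\big(QC'^2N'+HC'N'(C'N'+Q)\big).
\end{equation}
In proving this we omit the factors $(QC)^\eps$ that come from the divisor
bound.

If $h=0$, the two reduced fractions coincide. Then $q_2$ divides $q_1c_1$, and
it determines $c_2$, $x_2$ and finally $n_2$, because $n_2\equiv x_2\bmod q_2$
and $n_2<q_2$. There are $O(QC'^2N')$ choices for the first quadruple, which
gives the first term in \eqref{count}.

Now let $h\neq0$, and fix $g=(c_1,c_2)$. Given $h$ and the $q_i,c_i,n_i$,
write $x_i=n_i+q_iy_i$ with $y_i\bmod c_i$. Then \eqref{close} determines
$y_1/c_1-y_2/c_2$ modulo $1$, which leaves at most $g$ pairs $(x_1,x_2)$. Put
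\[
U=n_1c_2,\qquad V=n_2c_1.
\]
These are positive integers of size $O(C'N')$, and $g$ divides both $U$ and
$h$. By the divisor bound, it suffices to count the tuples $(h,q_1,q_2,U,V)$.

Suppose that $q_1\neq q_2$. From \eqref{close},
\[
q_2U\equiv h\bmod q_1,\qquad q_1V\equiv-h\bmod q_2.
\]
There are $O(HC'N'Q/g^2)$ triples $(h,U,q_2)$. If $q_2U\neq h$, then $q_1$
divides the non-zero integer $q_2U-h$. If $q_2U=h$, then $U$ and $q_2$ divide
$h$, and there are $O(HQ/g)$ choices for $(h,q_1)$. As $g\ll C'N'$, in both
cases the number of tuples $(h,q_1,q_2,U)$ is $O(HC'N'Q/g^2)$.

Suppose that $q_1=q_2=q$. Then \eqref{close} gives $qg\mid h$ and
$U-V\equiv h/q\bmod q$, so the number of triples $(q,h,U)$ is only
$O(HC'N'/g^2)$.

In either case $V$ is now determined modulo $q_2$, and so it takes
$O(C'N'/Q+1)$ values. Multiplying by $g$ and summing over $g\leq2C'$ proves
\eqref{count}. It follows that
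\[
|S_\ell|^2\ll(QC)^\eps\ell^{-3}\big(MQC^2+Q^2C^4N+Q^3C^3\big).
\]
We take square roots, sum over $\ell$ and divide by $Q^2C$.
\end{proof}

The next estimate applies to smooth variables that are too short for
\eqref{long}. Poisson summation followed by the additive large sieve is also
used for this family in \cite{Z}.

\begin{lemma}[A smooth variable]\label{type I}
Let $\beta$ be smooth with parameter $t$, let $MN=P$, and put $J=1+M/Q$. Then
\[
\T(\alpha*\beta;C)\ll C^\eps\Big(\frac{P^{1/2}}{Q^2}
+(1+|t|)^{1/2}\,\frac{JC^{1/2}+J^{1/2}C^{3/2}}{P^{1/2}}\Big).
\]
\end{lemma}

\begin{proof}
We treat each $q$ separately. Put $w_t(y)=w(y)y^{-1/2+it}$. By Poisson
summation,
\[
\sum_n\frac{\beta_n}{\sqrt n}e\Big(\frac{amn}{qc}\Big)
=N^{1/2+it}\sum_{r\equiv am\bmod qc}\widehat{w_t}\Big(-\frac{rN}{qc}\Big).
\]
Write $\bar a=1+qy$ with $y\bmod c$. The congruence $r\equiv am\bmod qc$ says
that $m=r+qj$ for an integer $j\equiv ry\bmod c$. Hence
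\begin{equation}\label{after poisson}
\sum_{m,n}\frac{\alpha_m\beta_n}{\sqrt{mn}}K(mn;q,c)
=N^{1/2+it}e\Big(\frac1{qc}\Big)\sum_{r\in\mathbb Z}
\widehat{w_t}\Big(-\frac{rN}{qc}\Big)
\sum_{j:\,r+qj\asymp M}\frac{\alpha_{r+qj}}{\sqrt{r+qj}}G_{r,c}(j),
\end{equation}
where
\[
G_{r,c}(j):=\sum_{\substack{y\bmod c,\ (1+qy,c)=1\\ ry\equiv j\bmod c}}
e\Big(\frac yc\Big)=\sum_{x\bmod c}g_{r,c}(x)e\Big(\frac{xj}c\Big),\qquad
g_{r,c}(x):=\frac1c\sum_{\substack{y\bmod c\\(1+qy,c)=1}}
e\Big(\frac{y(1-rx)}c\Big).
\]
Detecting the coprimality condition by M\"obius inversion, we find that
\[
|g_{r,c}(x)|\leq\sum_{\substack{d\mid c\\ rx\equiv1\bmod c/d}}\frac1d.
\]
Each of these congruences has at most $d$ solutions $x\bmod c$, and it forces
$(x,c)\mid d$. Consequently
\begin{equation}\label{g bounds}
\sum_{x\bmod c}|g_{r,c}(x)|\leq\tau(c),\qquad
|g_{r,c}(x)|\leq\frac{\tau(c)}{(x,c)}.
\end{equation}

Let $|\gamma_c|\leq1$. Collecting equal fractions, we write
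$\sum_{c\sim C}\gamma_cG_{r,c}(j)=\sum_\vartheta g(\vartheta)e(j\vartheta)$,
where $\vartheta$ runs over the reduced fractions modulo $1$ with denominator
$v\leq2C$. By \eqref{g bounds},
\[
\sum_\vartheta|g(\vartheta)|\ll C^{1+\eps},\qquad
|g(\vartheta)|\leq\sum_{c\sim C,\ v\mid c}\frac{\tau(c)v}c\ll C^\eps,
\]
and thus $\|g\|^2\ll C^{1+\eps}$. For fixed $r$, the variable $j$ lies in an
interval of length $O(J)$. Cauchy--Schwarz and the dual form of Lemma
\ref{large sieve} therefore give
\begin{equation}\label{j sum}
\sum_j\Big|\sum_{c\sim C}\gamma_cG_{r,c}(j)\Big|
\ll C^\eps\big(JC(J+C^2)\big)^{1/2}.
\end{equation}

Put $Y=1+|t|$. The second derivative test, together with two integrations by
parts when $|x|\geq Y$, shows that
$\widehat{w_t}(x)\ll Y^{-1/2}(1+|x|/Y)^{-2}$. Hence
\[
\sum_{r\neq0}\max_{c\sim C}\Big|\widehat{w_t}\Big(-\frac{rN}{qc}\Big)\Big|
\ll\frac{Y^{1/2}QC}N.
\]
We now sum \eqref{after poisson} over $c\sim C$ with arbitrary coefficients of
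modulus $1$. By \eqref{j sum}, the terms with $r\neq0$ contribute
\[
\ll C^\eps\Big(\frac NM\Big)^{1/2}\frac{Y^{1/2}QC}N
\big(JC^{1/2}+J^{1/2}C^{3/2}\big).
\]
If $r=0$ then $q\mid m$, and $|G_{0,c}(j)|\leq\tau(c)$ by \eqref{g bounds}.
These terms contribute $\ll(N/M)^{1/2}(M/Q)C^{1+\eps}$. Summing over $q$ and
dividing by $Q^2C$ gives the lemma.
\end{proof}

Under GRH we can treat the primes directly. Here we use the observation of
Iwaniec and Li \cite{IL} (see also \cite[Lemma 5.3]{CL}) that, apart from a
smooth phase, $K(n;q,c)$ has period $c$ in $n$.

\begin{lemma}[Primes under GRH]\label{GRH}
Assume the Riemann Hypothesis for Dirichlet $L$-functions, and let
$b_n=\Lambda(n)W(n/P)n^{it}$. Then
\[
\T(b;C)\ll(QC)^\eps\Big((1+|t|)^\eps\Big(\frac CQ+\frac{(CP)^{1/2}}{Q^2}\Big)
+(1+|t|)\frac{C^{3/2}}{P^{1/2}}\Big).
\]
\end{lemma}

\begin{proof}
Since $|K(n;q,c)|\leq c$, the prime powers $n$ with $(n,c)>1$ contribute
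$O(C^{1+\eps}/Q)$. Fix $c\sim C$, and put $T=P/(QC)$. Writing $a=1+qy$, we see
that $e(-n/(qc))K(n;q,c)$ is a linear combination of the functions $e(yn/c)$,
$y\bmod c$, with coefficients of modulus at most $1$. By Parseval's identity,
for $(n,c)=1$ we may thus write
\[
K(n;q,c)=e\Big(\frac n{qc}\Big)\sum_{\psi\bmod c}g_q(\psi)\psi(n),\qquad
\sum_{\psi\bmod c}|g_q(\psi)|^2\leq\frac{c^2}{\varphi(c)}.
\]
Let $\psi_0$ be the principal character, and define
\[
R_\psi(q):=\sum_n\frac{b_n\psi(n)}{\sqrt n}e\Big(\frac n{qc}\Big)
-\mathbf 1_{\psi=\psi_0}\int_0^\infty\frac{W(x/P)}{x^{1/2-it}}
e\Big(\frac x{qc}\Big)dx.
\]
One integration by parts bounds the integral by $O(P^{1/2}(1+|t|)/T)$. Its
contribution to $\T(b;C)$ is therefore
$O((1+|t|)C^{3/2+\eps}P^{-1/2})$.

We estimate $\sum_q|R_\psi(q)|^2$ by duality. Let $\|\xi\|=1$, and put
$G(x)=W(x/P)\sum_q\xi_qe(x/(qc))$. The frequencies $1/(qc)$ are
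$\gg1/(Q^2C)$ apart, so the mean value theorem \cite[Corollary 2]{MV} gives
\begin{equation}\label{G norm}
\int_0^\infty\Big(|G(x)|^2+\frac{|xG'(x)|^2}{(1+T)^2}\Big)\frac{dx}x
\ll\frac{P+Q^2C}P=1+\frac QT.
\end{equation}
By Mellin inversion and GRH,
\[
\sum_q\xi_qR_\psi(q)=-\frac1{2\pi i}\int_{(\eps)}
\frac{L'}L(\tfrac12-it+s,\psi)\widetilde G(s)ds,
\]
and on this line $L'/L\ll\log(c(2+|t|+|s|))$. We apply Cauchy--Schwarz with
the weight $1+|s|/(1+T)$, followed by Plancherel's formula and
\eqref{G norm}. This yields
\[
\sum_q|R_\psi(q)|^2\ll\big(QC(1+|t|)\big)^\eps(1+T)\Big(1+\frac QT\Big).
\]
Finally we use Cauchy--Schwarz in $(q,\psi)$ and sum over $c$. Up to a factor
$(QC(1+|t|))^\eps$, the terms $R_\psi(q)$ contribute to $\T(b;C)$ an amount
\[
\ll\frac1{Q^2}(QC)^{1/2}\Big(C\Big(Q+T+\frac QT\Big)\Big)^{1/2}
\ll\frac CQ+\frac{(CP)^{1/2}}{Q^2}+\frac{C^{3/2}}{(PQ)^{1/2}}.\qedhere
\]
\end{proof}

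\section{$1$-level density: Almost all prime levels}\label{s end}

\begin{proof}[Proof of Theorem \ref{almost all}]
We begin with the unconditional statement. Choose $0<\eta\leq\frac15$ such
that $\widehat\phi$ is supported in $[-\sigma,\sigma]$ with
$\sigma=\frac{16}5-\eta$. By \eqref{boxes}, it suffices to save a power of $Q$
in $Q^{-1}\sum_q|\Sigma_q(t)|$ for each box, with polynomial dependence on
$t$. If $P\leq Q^{29/10}$, then Lemma \ref{small boxes} gives the saving
$Q^{-1/40+\eps}$. We may therefore assume that
\[
Q^{29/10}<P\ll Q^{16/5-\eta},\qquad\text{so that}\qquad
1\leq C_0\ll Q^{3/5-\eta/2}.
\]
The hypotheses of Lemmas \ref{type II}, \ref{type I} and \ref{GRH} are
preserved by twisting with $n^{iu}$ and by conjugation, except that $t$
becomes $\pm(t+u)$. So each of these lemmas may be fed into Lemma
\ref{transition}.

Suppose first that some subproduct $N$ of $N_1\cdots N_r$ lies in
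$[Q^{1/5},Q^{4/5}]$. Then $M\ll Q^{3-\eta}$, and Lemmas \ref{transition} and
\ref{type II} give
\[
\frac1Q\sum_q|\Sigma_q(t)|\ll Q^\eps\Big(\frac{M^{1/2}}{Q^{3/2}}
+\frac{C_0N^{1/2}}Q+\frac{C_0^{1/2}}{Q^{1/2}}\Big)\ll Q^{-\eta/2+\eps}.
\]

Suppose now that there is no such subproduct. The product of all the $N_i$
smaller than $Q^{1/5}$ is then itself smaller than $Q^{1/5}$, since otherwise
a partial product would fall in $[Q^{1/5},Q^{2/5}]$. The remaining $N_i$
exceed $Q^{4/5}$, so for large $Q$ there are at most three of them. Their
product exceeds $Q^{27/10}$, and hence one of them, say $N$, exceeds
$Q^{9/10}>2z$. The corresponding sequence $\beta$ is smooth. We apply Lemmas
\ref{transition} and \ref{type I}, with $P^{1/2}=QC_0$ and $J=1+QC_0^2/N$, and
obtain
\[
\frac1Q\sum_q|\Sigma_q(t)|\ll Q^\eps(1+|t|)
\Big(\frac{C_0}Q+\frac{C_0^{3/2}}N+\frac{C_0^{3/2}}{(QN)^{1/2}}\Big)
\ll(1+|t|)Q^{-3\eta/4+\eps}.
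\]
This proves the first statement, with any
$\delta<\min(\frac1{40},\frac\eta2)$.

For the second statement, let $\supp(\widehat\phi)\subset[-\sigma,\sigma]$
with $\sigma<\frac{10}3$. By linearity and Theorem \ref{main}, we may assume
that $\widehat\phi$ vanishes on $[-\frac52,\frac52]$. In Lemma \ref{prime sum}
we insert the partition of unity $W(n/P)$, and we separate $\widehat\phi$ as
in the derivation of \eqref{boxes}. This leaves the sequences
$b_n=\Lambda(n)W(n/P)n^{it}$ with $Q^2\leq P\ll Q^\sigma$. For these, Lemmas
\ref{transition} and \ref{GRH} give
\[
\frac1Q\sum_q\Big|\sum_n\frac{b_n\Delta_q(n)}{\sqrt n}\Big|
\ll(1+|t|)\frac{C_0^{3/2}}{Q^{1-\eps}}
\ll(1+|t|)Q^{\frac{3\sigma-10}4+\eps},
\]
and the exponent is negative for small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonvanishing}]
We argue as in \cite{ILS}. Let $\sigma>0$, and let $g\geq0$ be a smooth even
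approximation to the indicator function of $(-\frac\sigma2,\frac\sigma2)$,
compactly supported in that interval. Put $\phi=(\widehat g/\widehat g(0))^2$.
Then $\phi\geq0$ on $\R$, $\phi(0)=1$ and
$\supp(\widehat\phi)\subset(-\sigma,\sigma)$. For a suitable $g$ we also have
$\widehat\phi(0)\leq\frac1\sigma+\frac\eps2$. By assumption all the $\gamma_f$
are real, and so $1-\mathcal P_q\leq\D$.

The first claim follows from Theorem \ref{main} on taking $\sigma=3$ here. For
the second we take $\sigma=\frac{10}3$. By Theorem \ref{almost all}, the
inequality $|\D-\M|>\frac\eps4$ holds for only $O(Q^{1-\delta})$ primes
$q\leq Q$.
\end{proof}

\end{document}
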